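\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frR}{\mathfrak{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\title[Second variation and the Bonnet-Myers theorem]{Second variation and the universal Bonnet-Myers theorem in sub-Riemannian geometry}
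\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grong's universal Bonnet-Myers theorem for sub-Riemannian manifolds. On vector fields with values in the kernel of the Levi form, the second variation of the energy takes its Riemannian shape once a square is completed, and the argument of Myers applies. No Jacobi curves, canonical frames or Riccati equations are needed. We correct two points in the original statement and make its genericity assumption precise. For real-analytic structures we remove that assumption.
\end{abstract}

\maketitle

\section{Introduction}
Diameter bounds for a sub-Riemannian manifold $(M,\calE,g)$ have been obtained in several ways. Rumin \cite{Rum94} and Hughen \cite{Hug95} adapted the second variation argument of Myers \cite{Mye41} to contact manifolds of dimension three. Baudoin and Garofalo \cite{BaGa17} used curvature-dimension inequalities. Barilari and Rizzi \cite{BaRi16} proved a general comparison theorem for the curvature of Jacobi curves, which is defined through the normal form of Zelenko and Li \cite{ZeLi09}. Their theorem has been made explicit for contact, quaternionic contact and 3-Sasakian manifolds \cite{ABR17,BaIv19,RiSi19}. A common generalization to H-type structures, with a simpler proof, is found in \cite{BGMR19}.

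Grong \cite[Theorem~1.1]{Gro20} gave a bound of this kind for arbitrary horizontal bundles, in terms of an affine connection. His proof expresses the Zelenko-Li frame through twist polynomials, computes one block of the curvature and then applies \cite{BaRi16}. We know of no other proof in this generality. The purpose of this note is to obtain the bound directly from the second variation.

We will refer to the following two conditions, whose terms are recalled in Section~\ref{sec:Geodesics}.
\begin{enumerate}
\item[$(*)$] $M$ is complete, and the pairs of points joined by a normal, minimizing, ample, equiregular geodesic are dense in $M\times M$.
\item[$(*_x)$] $M$ is complete, and the points joined to $x$ by such a geodesic are dense in $M$.
\end{enumerate}
Define $\sharp:T^*M\to\calE$ by $\langle\sharp p,v\rangle=p(v)$ for $v\in\calE$, and put $\Ann(\calE)=\ker\sharp$. Extend $g$ to a Riemannian metric $\bar g$, with Levi-Civita connection $\nabla^{\bar g}$ and with $\calA=\calE^\perp$. As in \cite{Gro20}, let $T$ and $R$ be the torsion and the curvature of
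\begin{equation}\label{Nabla}
\nabla_XY=\begin{cases}
\pr_\calE\nabla^{\bar g}_XY & X,Y\in\Gamma(\calE),\\
\pr_\calE[X,Y]+\frac12\sharp(\mathcal L_X\pr_\calE^*g)(Y,\,\cdot\,) & X\in\Gamma(\calA),\ Y\in\Gamma(\calE),\\
\pr_\calA[X,Y] & X\in\Gamma(\calE),\ Y\in\Gamma(\calA),\\
\pr_\calA\nabla^{\bar g}_XY & X,Y\in\Gamma(\calA).
\end{cases}
\end{equation}
For $p\in T_y^*M\setminus\Ann(\calE)$, set
$$\Box_p=\{u\in\calE_y\,:\,T(\sharp p,u)=0\}.$$
Let $\Box_p^\perp$ be its orthogonal complement in $\calE_y$ and $\pr:\calE_y\to\Box_p$ the orthogonal projection. Consider linear maps $C_p:\Box_p\to\Box_p^\perp$ such that
\begin{equation}\label{Cdef}
T(\sharp p,C_pu)=\tr_\calE\,p(T(\sharp p,\times))\,T(\times,u)-(\nabla_{\sharp p}T)(\sharp p,u),\qquad u\in\Box_p.
\end{equation}
Given such a map, define
\begin{align*}
\Ric(p)&=\tr_{\Box_p}\langle R(\sharp p,\times)\times,\sharp p\rangle+\tr_{\Box_p}p((\nabla_\times T)(\sharp p,\times))+\tfrac14|p(T(\pr\,\cdot\,,\pr\,\cdot\,))|^2\\
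&\qquad-|C_p|^2-\tr_{\Box_p}p(T(\times,C_p\times)),
\end{align*}
where tensors carry the Hilbert-Schmidt norm.

\begin{theorem}[Universal Bonnet-Myers theorem]\label{th:Main}
The space $\Box_p$ does not depend on $\bar g$. Equation \eqref{Cdef} has at most one solution. It has one whenever $\rank\Box$ is constant near $p$ on the extremal through $p$, and hence for an open dense set of covectors. Assume that there is a constant $k_1>0$ such that, wherever $C_p$ exists,
\begin{equation}\label{Bound}
\rank\Box_p>1,\qquad\Ric(p)\geq k_1(\rank\Box_p-1)\,|\sharp p|^2.
\end{equation}
\begin{enumerate}[\rm (a)]
\item If $(*_x)$ holds for some $x$, then $M$ is compact and $d(x,\,\cdot\,)\leq\pi/\sqrt{k_1}$.
\item If $(*)$ holds, then $M$ is compact, $\diam M\leq\pi/\sqrt{k_1}$ and $\pi_1(M)$ is finite.
\item The conclusions of {\rm (b)} follow from completeness alone if $\rank\Box$ is constant along each extremal, or if $(M,\calE,g)$ is real-analytic.
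\end{enumerate}
\end{theorem}

Part (b) is the theorem of \cite{Gro20}. Part (c) dispenses with genericity for contact and fat structures and for invariant structures on Lie groups.

\begin{remark}[Comparison with the printed statement]
Our wording differs from \cite[Theorem~1.1]{Gro20} in three places.
\begin{enumerate}[\rm (i)]
\item There, the right side of \eqref{Cdef} has the opposite sign. This is a misprint. The proof in \cite[Section~5.7]{Gro20} uses the sign in \eqref{Cdef}, and with the printed sign the curvature bound fails on $S^5$, which is given there as a sharp case. See Example~\ref{ex:Hopf}.
\item There, $C_p$ is said to exist for all $p$. This is false in general, see Example~\ref{ex:Martinet}. We therefore ask for \eqref{Bound} only where $C_p$ exists, which is a weaker assumption.
\item There, genericity is worded as $(*_x)$ for some $x$. However, the proof rests on \cite[Theorem~5]{BaRi16}, whose hypothesis concerns the generic geodesic of $M$, and \cite[Remark~6.6]{Gro20} describes the condition in those terms. Condition $(*)$ is this reading. It holds if $(*_x)$ holds for a dense set of points $x$. With the one-point wording we obtain compactness by (a), and the whole conclusion in the cases (c). For the remaining smooth structures, one base point gives us only $\diam M\leq2\pi/\sqrt{k_1}$ and nothing on $\pi_1(M)$. The argument of \cite{Gro20} gives no more, since it applies only to equiregular geodesics.
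\end{enumerate}
\end{remark}

The method is that of Myers, Rumin and Hughen. Index forms written with connections that have torsion are used in \cite{BGKT19,BGMR19} for Riemannian metrics approximating $g$. Our test frame is the part of the canonical frame of \cite[Theorem~5.13]{Gro20} that lies in $\Box$. What we add is the observation that this frame and the formula for $\Ric$ both come from completing one square in the sub-Riemannian index form, so that the rest of the normal form is not needed.

\medskip
\noindent\textit{Structure of the paper and main results.}
Section~\ref{sec:Geodesics} contains preliminaries on geodesics. The second variation is computed in Section~\ref{sec:Variation} and brought to Riemannian form in Lemma~\ref{lemma:Square}. In Section~\ref{sec:BM} we deduce the length estimate, Proposition~\ref{prop:Length}, and prove Theorem~\ref{th:Main}. Part (a) and the diameter bound in (b) need nothing beyond this estimate. For the fundamental group and for (c) we also quote two density theorems, neither of which involves curvature. Section~\ref{sec:Examples} contains two examples.

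\section{Connections and geodesics}\label{sec:Geodesics}
\subsection{Normal geodesics}
Throughout, $M$ is a connected manifold of dimension $n$ and $\calE$ is a bracket-generating subbundle. The distance $d$ induces the manifold topology, and closed balls are compact if $d$ is complete. We refer to \cite{ABB19,Mon02} for these facts.

We use only two properties of \eqref{Nabla}, both immediate from the definition. The connection preserves $\calE$ and $g$, and
\begin{equation}\label{Torsion}
T(X,Y)=-\pr_\calA[X,Y],\qquad X,Y\in\Gamma(\calE).
\end{equation}
Covariant derivatives along curves are written $D_t$. For $p\in T_y^*M$, define a skew-symmetric endomorphism $J_p$ of $\calE_y$ by
$$\langle J_pu,w\rangle=p(T(u,w)).$$

An \emph{extremal} is an integral curve $\lambda(t)=e^{t\vec H}(p)$ of the Hamiltonian $H(p)=\frac12|\sharp p|^2$. Its projection $\gamma=\gamma_p$ to $M$ is a \emph{normal geodesic}. We always take $\sharp p\neq0$. In a local orthonormal frame $(e_j)$ of $\calE$, Hamilton's equations say that $\dot\gamma=\sharp\lambda$ and
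$$\tfrac{d}{dt}\lambda(W)=\textstyle\sum_j\lambda(e_j)\,\lambda([e_j,W]),\qquad W\in\Gamma(TM).$$
Insert $[e_j,W]=\nabla_{e_j}W-\nabla_We_j-T(e_j,W)$. The middle term drops out of the sum, since $\langle\nabla_We_j,e_i\rangle$ is skew in $i,j$. We obtain the known form of the geodesic equation \cite{GoGr17}: for every vector field $W$ along $\gamma$,
\begin{equation}\label{Geodesic}
\tfrac{d}{dt}\lambda(W)=\lambda\big(D_tW-T(\dot\gamma,W)\big).
\end{equation}
Taking $W$ horizontal gives
\begin{equation}\label{Acceleration}
D_t\dot\gamma=-J_\lambda\dot\gamma.
\end{equation}

\subsection{Ample, equiregular and abnormal geodesics}
Let $\gamma:[0,\ell]\to M$ be a minimizing normal geodesic. It is an embedded arc, so every horizontal field along $\gamma$ extends to a compactly supported section of $\calE$. Let $Y$ be such an extension of $\dot\gamma$, and put
$$\calF^i(t)=\spn\{(\ad_Y^jX)|_{\gamma(t)}\,:\,X\in\Gamma(\calE),\ 0\leq j<i\}.$$
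The geodesic is \emph{ample at $t$} if $\calF^i(t)=T_{\gamma(t)}M$ for some $i$, and \emph{ample} if this holds for all $t$. It is \emph{equiregular} if each $\dim\calF^i(t)$ is constant. These notions do not depend on $Y$ and agree with those defined by Jacobi curves \cite[Section~3.4 and Proposition~6.15]{ABR18}. By \eqref{Torsion}, $\dim\calF^2(t)=2\rank\calE-\rank\Box_{\lambda(t)}$. Thus \emph{$\rank\Box_\lambda$ is constant along an equiregular geodesic}, and this is our only use of equiregularity.

For a vector field $V$ along $\gamma$, write
$$LV=D_tV-T(\dot\gamma,V)-\nabla_VY,$$
which equals $[Y,V]$ for any extension of $V$. Call a one-form $\mu$ along $\gamma$ \emph{invariant} if it solves the linear differential equation $\frac{d}{dt}\mu(V)=\mu(LV)$ for all $V$. The geodesic is \emph{abnormal} if some non-zero invariant form annihilates $\calE$. This is the usual description of the critical points of the endpoint map \cite[Chapter~5]{Mon02}. The next lemma is standard.

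\begin{lemma}\label{lemma:Regular}
If $\gamma$ is ample at some time, then it is not abnormal. If $\gamma$ is not abnormal, then the following hold.
\begin{enumerate}[\rm (a)]
\item $\gamma$ has only one extremal.
\item Let $V$ be a smooth field along $\gamma$ with $V(0)=0$, $V(\ell)=0$ and $LV$ horizontal. Then $V$ is the variation field of a smooth family of horizontal curves from $\gamma(0)$ to $\gamma(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant form that annihilates $\calE$ also annihilates every $\calF^i$, by repeated differentiation. This gives the first claim. The difference of two extremals of $\gamma$ annihilates $\calE$ and solves \eqref{Geodesic}. As $\nabla_VY$ is horizontal, it is invariant, which gives (a).

For (b), let $U\in\Gamma(\calE)$ have compact support. The integral curves of $Y+sU$ from $\gamma(0)$ have a variation field $V^U$ at $s=0$, determined by $LV^U=U$ and $V^U(0)=0$. For invariant $\mu$ we have $\mu(V^U)(\ell)=\int_0^\ell\mu(U)\,dt$. If this vanishes for all $U$, then $\mu$ annihilates $\calE$, so $\mu=0$. Hence there are $U_1,\dots,U_n$ such that the $V^{U_i}(\ell)$ form a basis of $T_{\gamma(\ell)}M$. Let $U_0$ extend $LV$, so that $V^{U_0}=V$. Let $F(s,a)$ be the point at time $\ell$ on the integral curve of $Y+sU_0+\sum_{i=1}^na_iU_i$ from $\gamma(0)$. At the origin, $\partial_aF$ is invertible and $\partial_sF=V(\ell)=0$. The implicit function theorem gives $a(s)$ with $F(s,a(s))=\gamma(\ell)$ and $a(0)=a'(0)=0$. The corresponding curves form the required family.
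\end{proof}

\section{The second variation}\label{sec:Variation}
\subsection{The index form}
Let $\gamma:[0,\ell]\to M$ be a normal geodesic with extremal $\lambda$. For a smooth field $V$ with $V(t)\in\Box_{\lambda(t)}$, define
\begin{equation}\label{Index}
\begin{aligned}
I(V)=\int_0^\ell\Big(&|D_tV|^2+\lambda(T(V,D_tV))\\
&-\langle R(\dot\gamma,V)V,\dot\gamma\rangle-\lambda((\nabla_VT)(\dot\gamma,V))\Big)\,dt.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:Index}
If $\gamma$ is minimizing and not abnormal, then $I(V)\geq0$ for every such $V$ that vanishes at both endpoints.
\end{proposition}

\begin{proof}
Since $T(\dot\gamma,V)=0$, the field $LV=D_tV-\nabla_VY$ is horizontal. Let $\sigma(s,t)$ be the family given by Lemma~\ref{lemma:Regular}, and write $\sigma_s,\sigma_t$ for its partial derivatives. As $\gamma$ is minimizing with constant speed, the energy $E(s)=\frac12\int_0^\ell|\sigma_t|^2dt$ is minimal at $s=0$. The fields $\sigma_t$, $D_s\sigma_t$ and $D_s^2\sigma_t$ are horizontal, so
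$$0\leq E''(0)=\int_0^\ell\big(|D_s\sigma_t|^2+\lambda(D_s^2\sigma_t)\big)\big|_{s=0}\,dt.$$
We have $D_s\sigma_t=D_t\sigma_s+T(\sigma_s,\sigma_t)$, which equals $D_tV$ at $s=0$. Differentiate once more and put $W=D_s\sigma_s|_{s=0}$. At $s=0$,
$$D_s^2\sigma_t=D_tW-T(\dot\gamma,W)-R(\dot\gamma,V)V-(\nabla_VT)(\dot\gamma,V)+T(V,D_tV).$$
By \eqref{Geodesic}, the first two terms contribute $\int_0^\ell\frac{d}{dt}\lambda(W)\,dt$. This is zero, because the endpoints are fixed. Hence $E''(0)=I(V)$.
\end{proof}

\subsection{Completing the square}
Where $C_p$ exists, define a quadratic form on $\Box_p$ by
\begin{align*}
\frR_p(u)&=\langle R(\sharp p,u)u,\sharp p\rangle+p((\nabla_uT)(\sharp p,u))+\tfrac14|\pr J_pu|^2\\
&\qquad-|C_pu|^2-p(T(u,C_pu)).
\end{align*}
Its trace is $\Ric(p)$. If $\rank\Box_\lambda$ is constant, then $\Box_\lambda$ is a smooth vector bundle along $\gamma$, and we give it the covariant derivative
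$$\calD_tV=\pr\big(D_tV+\tfrac12J_\lambda V\big).$$
It preserves $g$, since $J_\lambda$ is skew-symmetric.

\begin{lemma}\label{lemma:Square}
Assume that $\rank\Box_\lambda$ is constant on $[0,\ell]$. Then $C_{\lambda(t)}$ exists for all $t$, and every section $V$ of $\Box_\lambda$ satisfies
\begin{equation}\label{Riemannian}
I(V)=\int_0^\ell\big(|\calD_tV|^2-\frR_\lambda(V)\big)\,dt.
\end{equation}
Moreover, $\dot\gamma$ is a section of $\Box_\lambda$ with $\calD_t\dot\gamma=0$ and $\frR_\lambda(\dot\gamma)=0$.
\end{lemma}

\begin{proof}
Write $J=J_\lambda$. Differentiating $T(\dot\gamma,V)=0$ and using \eqref{Acceleration} gives
$$T(\dot\gamma,D_tV)=T(J\dot\gamma,V)-(\nabla_{\dot\gamma}T)(\dot\gamma,V).$$
This is the right side of \eqref{Cdef} for $p=\lambda$ and $u=V$. Every element of $\Box_{\lambda(t)}$ is the value of a section, and $T(\dot\gamma,\,\cdot\,)$ is injective on $\Box_\lambda^\perp$. Hence $C=C_\lambda$ exists, and $CV$ is the component of $D_tV$ in $\Box_\lambda^\perp$. Therefore
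\begin{align*}
|D_tV|^2+\langle JV,D_tV\rangle&=|\pr D_tV|^2+\langle\pr JV,\pr D_tV\rangle+|CV|^2+\langle JV,CV\rangle\\
&=|\calD_tV|^2-\tfrac14|\pr JV|^2+|CV|^2+\lambda(T(V,CV)).
\end{align*}
Inserting this in \eqref{Index} gives \eqref{Riemannian}.

Clearly $\dot\gamma\in\Box_\lambda$. For $u\in\Box_\lambda$ we have $\langle J\dot\gamma,u\rangle=\lambda(T(\dot\gamma,u))=0$, so $\pr J\dot\gamma=0$. By \eqref{Acceleration}, $\calD_t\dot\gamma=0$ and $C\dot\gamma=-J\dot\gamma$. The first three terms of $\frR_\lambda(\dot\gamma)$ vanish, and the last two are $-|J\dot\gamma|^2+|J\dot\gamma|^2=0$.
\end{proof}

\section{The Bonnet-Myers theorem}\label{sec:BM}
\subsection{The length estimate}

\begin{proposition}\label{prop:Length}
Assume \eqref{Bound}. Let $\gamma$ be a minimizing normal geodesic that is not abnormal and along which $\rank\Box$ is constant. Then $\gamma$ has length at most $\pi/\sqrt{k_1}$.
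\end{proposition}

\begin{proof}
Parametrize $\gamma$ by arc length on $[0,\ell]$, and write $\rank\Box_\lambda=m+1$, so that $m\geq1$. By Lemma~\ref{lemma:Square}, $\Box_\lambda$ has a $\calD_t$-parallel orthonormal frame $\dot\gamma,X_1,\dots,X_m$, and
$$\sum_{i=1}^m\frR_\lambda(X_i)=\Ric(\lambda)\geq mk_1.$$
With $f(t)=\sin(\pi t/\ell)$, Proposition~\ref{prop:Index} and \eqref{Riemannian} give
\[
0\leq\sum_{i=1}^mI(fX_i)\leq m\int_0^\ell(\dot f^2-k_1f^2)\,dt=\frac{m\ell}{2}\Big(\frac{\pi^2}{\ell^2}-k_1\Big).\qedhere
\]
\end{proof}

\subsection{Geodesics on the universal cover}
To control $\pi_1(M)$, we need minimizers of the universal cover along which $\rank\Box$ is constant. Their projections need not minimize, so $(*)$ does not supply them directly. Write $\Exp(p)=(\gamma_p(0),\gamma_p(1))$. We quote the following two results.
\begin{enumerate}
\item[(A)] (\cite[Theorem~1 and Corollary~1]{Agr09}, see also \cite[Chapter~11]{ABB19}.) On a complete sub-Riemannian manifold, $\Exp$ maps some open set $\calU$ of covectors diffeomorphically onto an open dense set of pairs of distinct points. For $p\in\calU$, the geodesic $\gamma_p|_{[0,1]}$ is not abnormal and is, up to parametrization, the only minimizer between its endpoints.
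\item[(B)] (\cite[Section~5.2]{ABR18}.) The covectors $p$ for which $\gamma_p$ is ample at $t=0$ are dense in every cotangent space.
\end{enumerate}
The covectors in (B) form an open subset of the cotangent bundle, since $\calF^i(0)$ is spanned by vectors that depend smoothly on $p$.

\begin{lemma}\label{lemma:Cover}
Let $M$ be compact and satisfy $(*)$. Let $\tilde M$ be its universal cover with the lifted structure, and let $\calU\subseteq T^*\tilde M$ be as in {\rm (A)}. Then $\rank\Box$ is constant along $\gamma_p|_{[0,1]}$ for a dense set of $p\in\calU$.
\end{lemma}

\begin{proof}
By compactness, there is an $\ve>0$ such that distinct points in a fiber of $\tilde M\to M$ are more than $2\ve$ apart. Let $O\subseteq\calU$ be a non-empty open set on which $|\sharp p|$ is bounded. Choose $N$ with $|\sharp p|<N\ve$ on $O$, and put $I_j=[\frac jN,\frac{j+1}N]$ for $0\leq j<N$.

For $p\in O$, the arc $\gamma_p|_{I_j}$ is the only minimizer between its endpoints, since another could be spliced into $\gamma_p$. The same is true of its projection to $M$. Indeed, the arc is shorter than $\ve$, so a competitor of no greater length lifts to a curve with the same endpoints as the arc.

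Let $G_j$ be the set of $p\in O$ for which $\rank\Box$ is constant along $\gamma_p|_{I_j}$. We claim that $G_j$ is dense in $O$. Up to parametrization, $\gamma_p|_{I_j}$ is $\gamma_q|_{[0,1]}$ with $q=\frac1Ne^{(j/N)\vec H}(p)$, and $p\mapsto q$ is an open embedding. By (B), the image of any non-empty open subset of $O$ contains a non-empty open set $Q$ of covectors that are ample at $t=0$. Two elements of $Q$ with the same image under $\Exp$ have the same geodesic, and so coincide by Lemma~\ref{lemma:Regular}. By invariance of domain, $\Exp(Q)$ is open, and so is its projection to $M\times M$. By $(*)$, this projection contains a pair joined by an equiregular minimizer. By uniqueness, that minimizer is the projection of some $\gamma_q$ with $q\in Q$. This proves the claim.

Since $\rank\Box$ is upper semicontinuous, the condition that $\rank\Box\leq r$ on all of $I_j$ is open in $p$, and the condition that $\rank\Box\geq r$ on all of $I_j$ is closed. Thus $G_j$ is a finite union of locally closed sets, and its boundary is nowhere dense. Being dense, $G_j$ has dense interior. It follows that $\bigcap_jG_j$ is dense in $O$.
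\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}}
By \eqref{Torsion}, $\Box_p$ is the kernel of the Levi map $u\mapsto[\sharp p,u]\bmod\calE$, which does not involve $\bar g$. The map $C_p$ is unique because $T(\sharp p,\,\cdot\,)$ is injective on $\Box_p^\perp$. It exists in the stated case by Lemma~\ref{lemma:Square}. By semicontinuity, $\rank\Box$ is locally constant on an open dense set.

\smallskip
(a) An ample, equiregular geodesic is not abnormal, and $\rank\Box$ is constant along it. Proposition~\ref{prop:Length} gives $d(x,\,\cdot\,)\leq\pi/\sqrt{k_1}$ on a dense set, and hence everywhere. As $M$ is complete and bounded, it is compact.

\smallskip
(b) In the same way, $d\leq\pi/\sqrt{k_1}$ on a dense subset of $M\times M$. This gives the diameter bound and compactness. The universal cover $\tilde M$ is complete and satisfies \eqref{Bound}. By (A), Lemma~\ref{lemma:Cover} and Proposition~\ref{prop:Length}, it also has diameter at most $\pi/\sqrt{k_1}$. Hence $\tilde M$ is compact and $\pi_1(M)$ is finite.

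\smallskip
(c) Completeness and both alternatives pass to $\tilde M$. It suffices to bound the length of the geodesics that (A) provides on $\tilde M$, since $\diam\tilde M\leq\pi/\sqrt{k_1}$ implies all conclusions. Under the first alternative, this is Proposition~\ref{prop:Length}.

In the analytic case, $\Box_\lambda$ is the kernel of an analytic bundle map along $\gamma$, so its rank is constant outside a finite set $Z$ of times. Near $t_0\in Z$, Cramer's rule gives analytic sections that form a basis of $\Box_{\lambda(t)}$ for $t\neq t_0$. Dividing their wedge product by the highest possible power of $t-t_0$ extends their span analytically across $t_0$. We obtain a smooth bundle $\calB$ along $\gamma$ that equals $\Box_\lambda$ outside $Z$. By continuity, $\dot\gamma\in\calB\subseteq\Box_\lambda$ at all times. Define $\calD_t$ with the projection onto $\calB$. Proposition~\ref{prop:Index} applies to sections of $\calB$, and the pointwise identities in the proof of Lemma~\ref{lemma:Square} hold outside $Z$. The proof of Proposition~\ref{prop:Length} therefore applies with $\calB$ in place of $\Box_\lambda$.\qed

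\section{Examples}\label{sec:Examples}

\begin{example}[Hopf fibration]\label{ex:Hopf}
Let $M=S^{2m+1}\subseteq\mathbb C^{m+1}$ with $m\geq2$. Let $\bar g$ be the round metric, $\xi|_y=iy$ and $\calE=\xi^\perp$. Then $\nabla T=0$, and on $\calE$ we have $T(u,w)=2\langle iu,w\rangle\xi$, while $R$ is the curvature of $\mathbb{CP}^m$ with holomorphic sectional curvature $4$. Let $v=\sharp p$ be a unit vector and put $h=2p(\xi)$. Then $J_p=hi$, $\Box_p=(iv)^\perp$ and $C_pu=-h\langle u,v\rangle iv$, so
$$\Ric(p)=(2m-2)\big(1+\tfrac14h^2\big).$$
Theorem~\ref{th:Main} gives $\diam M\leq\pi$, which is sharp since $d$ dominates the round distance. Reversing the sign of $C_p$ would subtract $2h^2$. For $m=2$ this gives $2-\frac32h^2$, which has no lower bound.
\end{example}

\begin{example}[Martinet distribution]\label{ex:Martinet}
On $\mathbb R^3$, let $\bar g$ make $X=\partial_x$, $Y=\partial_y+x^2\partial_z$ and $\partial_z$ orthonormal, and let $\calE=\spn\{X,Y\}$. All three fields are parallel, and $T(X,Y)=-2x\,\partial_z$. Take $p=dx$ at the origin, where $T=0$ and $\Box_p=\calE_0$. For $u=Y$, the left side of \eqref{Cdef} vanishes, while the right side is $2\partial_z$. Hence $C_p$ does not exist.
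\end{example}

\begin{thebibliography}{99}
\bibitem{Agr09} A.~Agrachev. Any sub-Riemannian metric has points of smoothness. \emph{Dokl. Math.} 79 (2009). Cited in the updated version, arXiv:0808.4059.
\bibitem{ABB19} A.~Agrachev, D.~Barilari and U.~Boscain. \emph{A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2019.
\bibitem{ABR17} A.~Agrachev, D.~Barilari and L.~Rizzi. Sub-Riemannian curvature in contact geometry. \emph{J. Geom. Anal.} 27 (2017). arXiv:1505.04374.
\bibitem{ABR18} A.~Agrachev, D.~Barilari and L.~Rizzi. Curvature: a variational approach. \emph{Mem. Amer. Math. Soc.} 256 (2018). arXiv:1306.5318.
\bibitem{BaIv19} D.~Barilari and S.~Ivanov. A Bonnet-Myers type theorem for quaternionic contact structures. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1703.04340.
\bibitem{BaRi16} D.~Barilari and L.~Rizzi. Comparison theorems for conjugate points in sub-Riemannian geometry. \emph{ESAIM Control Optim. Calc. Var.} 22 (2016). Numbering as in arXiv:1401.3193.
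\bibitem{BaGa17} F.~Baudoin and N.~Garofalo. Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries. \emph{J. Eur. Math. Soc.} 19 (2017). arXiv:1101.3590.
\bibitem{BGKT19} F.~Baudoin, E.~Grong, K.~Kuwada and A.~Thalmaier. Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1706.08489.
\bibitem{BGMR19} F.~Baudoin, E.~Grong, L.~Rizzi and S.~Vega-Molino. Comparison theorems on H-type sub-Riemannian manifolds. arXiv:1909.03532.
\bibitem{GoGr17} M.~Godoy Molina and E.~Grong. Riemannian and sub-Riemannian geodesic flows. \emph{J. Geom. Anal.} 27 (2017).
\bibitem{Gro20} E.~Grong. Affine connections and curvature in sub-Riemannian geometry. arXiv:2001.03817.
\bibitem{Hug95} K.~Hughen. \emph{The sub-Riemannian geometry of three-manifolds}. PhD thesis, Duke University, 1995.
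\bibitem{Mon02} R.~Montgomery. \emph{A tour of subriemannian geometries, their geodesics and applications}. American Mathematical Society, 2002.
\bibitem{Mye41} S.~B.~Myers. Riemannian manifolds with positive mean curvature. \emph{Duke Math. J.} 8 (1941).
\bibitem{RiSi19} L.~Rizzi and P.~Silveira. Sub-Riemannian Ricci curvatures and universal diameter bounds for 3-Sasakian manifolds. \emph{J. Inst. Math. Jussieu} 18 (2019). arXiv:1509.05410.
\bibitem{Rum94} M.~Rumin. Formes diff\'erentielles sur les vari\'et\'es de contact. \emph{J. Differential Geom.} 39 (1994).
\bibitem{ZeLi09} I.~Zelenko and C.~Li. Differential geometry of curves in Lagrange Grassmannians with given Young diagram. \emph{Differential Geom. Appl.} 27 (2009).
\end{thebibliography}

\end{document}
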